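\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\def\CA{{\mathcal{A}}}
\def\CB{{\mathcal{B}}}
\def\CS{{\mathcal{S}}}
\def\CT{{\mathcal{T}}}
\def\BF{{\mathbf{F}}}
\def\BR{{\mathbf{R}}}
\def\BZ{{\mathbf{Z}}}
\def\Ggl{{\mathfrak{gl}}}
\def\eps{\varepsilon}
\def\iso{\xrightarrow{\sim}}
\def\Hom{\operatorname{Hom}\nolimits}
\def\id{{\mathrm{id}}}
\def\mult{{\mathrm{mult}}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\begin{document}
\title{Crossing numbers and the gluing of strand categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the gluing theorem of Manion and Rouquier for strand
categories of singular curves, including self-gluing and the compatibility with
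$2$-representations of $\Ggl(1|1)^+$. Our main tool is an inequality: cutting a
braid at a point cannot lower its number of crossings, and it preserves that
number when the cut strands are sorted by their end points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Higher representations}

Bordered Heegaard Floer theory attaches a differential algebra of strand
diagrams to a surface with an arc decomposition \cite{LiOzTh,Za}. Douglas and
Manolescu \cite{DouMa} recovered the algebra of a surface from two halves of
that surface, by a tensor product over the nil Hecke algebras of symmetric
groups.

Those algebras form Khovanov's categorification of $\Ggl(1|1)^+$ \cite{Kho}. A
{\em $2$-representation} on a differential category is a differential bimodule
$E$ with an endomorphism $\tau$ of $E^2$ that satisfies $\tau^2=0$, $d(\tau)=1$
and the braid relation on $E^3$. Manion and Rouquier \cite{MaRou} constructed a
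tensor product of $2$-representations, and a more general operation $\Delta$ for
categories with two actions. They proved that these operations compute the
effect of gluing on strand algebras.

\subsection{Singular curves}

Their theorem concerns the strand category $\CS_M(Z)$ of a partially oriented
singular curve $Z$, whose objects are the finite subsets of a given
$M\subset Z$. An end of $Z$ disjoint from $M$ determines a $2$-representation on
$\CS_M(Z)$. Let $Z'$ be obtained by joining an outgoing end to an incoming end.

\begin{thm}[Manion--Rouquier]
\label{th:main}
\mbox{}
\begin{enumerate}
\item There is an isomorphism of differential categories
$\Delta\CS_M(Z)\iso\CS_M(Z')$ that respects the bases of braids.
\item Assume the two ends lie on different lines, and the line with the outgoing
end runs to it from another incoming end. The isomorphism identifies the
diagonal $2$-representation with the one given by that remaining end of $Z'$.
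\end{enumerate}
\end{thm}

This is \cite[Theorem 1.5.1]{MaRou}, in the precise and general form of
\cite[Theorems 8.2.1 and 8.3.1]{MaRou}. We prove it in that generality, as
Theorems \ref{th:gluing} and \ref{th:action}. The set $M$ is arbitrary, singular
points can have any number of branches, and in (1) the gluing can create a
circle. No result of \cite{MaRou} is used.

\subsection{Cutting and closing}

Consider a braid of $Z'$ that passes $n$ times through the gluing point. Given a
numbering of the passages, we can cut it and obtain a braid of $Z$ with $n$
inputs and $n$ outputs. We show that
\begin{itemize}
\item a cut has at least as many crossings as the original braid, with equality
for the numbering by end points (Lemma \ref{le:count});
\item the relations of $\Delta$ either sort a numbering or kill the cut
(Lemma \ref{le:sort}).
\end{itemize}
The gluing map sends a cut to its closure if no crossing is lost, and to $0$
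otherwise. The inequality shows at once that this map respects products and
relations. Its inverse is the sorted cut.

Several ingredients come from \cite{MaRou}. The gluing map and the normal form
appear in \cite[\S 8.2.2--8.2.4]{MaRou}, where they extend the slicing of
\cite{DouMa}. There, the map is defined as an iterated product and is studied
through six auxiliary families of bimodules. Its injectivity on normal forms
takes a case-by-case computation of intersection numbers and an inductive
reconstruction of the braid, and the existence of normal forms takes a double
induction. The two lemmas above replace those steps. Our generation argument
(Lemma \ref{le:generation}) is that of \cite[\S 7.4.5]{MaRou}, and we do not
need its refinement in \cite[\S 7.4.6]{MaRou}.

For part (2), we use the one-sided bases of the end bimodules, which are also in
\cite[\S 8.1]{MaRou}, as are the unit and counit. The simplification is to work
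with the basis elements throughout. Duality becomes a statement about dual
bases, with no need for Frobenius forms on Hecke algebras, and each commutation
map becomes a one-term formula.

\subsection{Fukaya categories and further remarks}

Theorem \ref{th:main} contains the tensor product formula for bordered algebras
\cite[Theorem 1.4.1]{MaRou} (cf Remark \ref{re:tensor}). Manion and Rouquier
translate that formula into one for partially wrapped Fukaya categories of
symmetric powers \cite[Theorem 1.3.1]{MaRou}, by means of Auroux's work
\cite{Au}.

Shende and Zhou \cite{SheZh} have recently given a geometric proof of the
formula for Fukaya categories. They construct sectorial covers of symmetric
powers and apply the descent theorem of \cite{GaPaShe}. Their result is an
equivalence of stable categories, while Theorem \ref{th:main} is an isomorphism
at the level of chains.

The category $\CT$ of \S\ref{se:construction} is a variant of the horizontal
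trace. We refer to Mousaaid and Savage \cite{MouSa} for the relation between
such traces and diagrams on a cylinder.

\subsection{Structure of the article}

We set up strand categories and their end bimodules in \S\ref{se:strands}. Part
(1) of Theorem \ref{th:main} is proved in \S\ref{se:gluing} and part (2) in
\S\ref{se:diagonal}. We define strand categories by counting crossings, in the
manner of \cite{LiOzTh,Za}. The final section \S\ref{se:comparison}, which is
not used elsewhere, checks that this agrees with the definition of \cite{MaRou}.

\section{Strand categories}
\label{se:strands}

We work over $\BF_2$, with ungraded differentials. A bimodule $E(T,S)$ is
covariant in $T$ and contravariant in $S$, and we write tensor products of
bimodules by juxtaposition. The symbol $\delta_P$ is $1$ if $P$ holds and $0$
otherwise.

\subsection{Non-singular curves}

\subsubsection{Braids}

A {\em non-singular curve} is a finite disjoint union $X$ of lines and circles,
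with an oriented open subset $X_o$. We require $X\setminus X_o$ to have finitely
many components and no isolated point. A {\em strand} is the homotopy class,
relative to its end points, of a path that never moves against the orientation
of $X_o$.

We identify each component with $\BR$ or $\BR/\BZ$, and we write $[x\to y]$ for
a lift of a strand to $\BR$. On a line there is one lift. On a circle the lifts
are the translates $p+k$, $k\in\BZ$, of one of them. We always represent strands
by monotone paths. Subpaths of these are again strands.

Given finite subsets $S$ and $T$ of $X$, a {\em braid} $\theta:S\to T$ is a
family of strands matching the points of $S$ bijectively with those of $T$. We
denote concatenation of braids by $\circ$ and disjoint union by $\boxtimes$.

Two lifts $[x\to y]$ and $[x'\to y']$ of strands on the same component
{\em cross} if $(x-x')(y-y')<0$. A {\em crossing} of $\theta$ is an unordered
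pair of lifts that cross, taken up to simultaneous translation in the case of a
circle. We denote by $\ell(\theta)$ the number of crossings. A pair of lifts
crosses in $\theta'\circ\theta$ if and only if it crosses in exactly one of the
factors. So,
\begin{equation}
\label{eq:subadd}
\ell(\theta'\circ\theta)\le\ell(\theta')+\ell(\theta),
\end{equation}
with equality if and only if no pair crosses in both factors.

\subsubsection{Product and differential}

We put $\theta'\theta=\theta'\circ\theta$ if (\ref{eq:subadd}) is an equality,
and $\theta'\theta=0$ otherwise. This product is associative, by
(\ref{eq:subadd}).

To {\em resolve} a crossing is to replace $[x\to y]$ and $[x'\to y']$ by
$[x\to y']$ and $[x'\to y]$. The result is a braid, since each new path is a
subpath of an old one. We define $d(\theta)$ as the sum of the resolutions that
lower $\ell$ by exactly $1$.

We obtain a differential category $\CS(X)$. To see this, it is enough to
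consider one component. Number increasingly the preimages in $\BR$ of each
object. A braid becomes an element of a symmetric group, or of an affine
symmetric group up to a shift. We use two standard facts
\cite[\S 1.4, \S 1.5 and \S 8.3]{BjBr}. The Coxeter length is the number of
inversions up to translation. These inversions correspond bijectively to the
letters of any reduced word, and multiplying by the transposition of an
inversion deletes its letter. Hence our product is that of the nil Hecke
algebra, and $d$ is the derivation that sends the Coxeter generators to $1$ and
the shift to $0$. Its square is zero.

\subsubsection{Oriented points}

Let $x\in X_o$ be outside the source and the target of $\theta$. We denote by
$\mu_x(\theta)$ the number of times the strands of $\theta$ pass through $x$.
They all do so in the same direction, hence $\mu_x$ is additive under
concatenation and unchanged by resolution. We have
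\begin{equation}
\label{eq:constant}
\ell(\theta\boxtimes\id_x)=\ell(\theta)+\mu_x(\theta).
\end{equation}

\subsection{Singular curves}

A {\em curve} $Z$ is obtained from a non-singular curve $X$, its {\em cover}, by
making identifications among finitely many points of $X_o$. We denote by
$\bar{x}$ the image of $x\in X$.

Consider the braids of $X$ whose source and target map injectively to $Z$. Two
of them are equivalent if they differ by moving constant strands within fibers
of $X\to Z$. A {\em braid of $Z$} is an equivalence class. We identify it with
the sum of its members, which we call its {\em representatives}. We extend $d$
and the product to such sums by linearity, a non-composable pair contributing
$0$.

\begin{lemma}
\label{le:singular}
The differential of a braid of $Z$ is a sum of braids of $Z$. If two braids of
$Z$ have representatives with a non-zero product, then their product is the
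class of that braid. Otherwise, their product is $0$.
\end{lemma}

\begin{proof}
Let $x\in X_o$. Strands arrive at $x$ from one side and leave on the other. So,
a constant strand at $x$ in a concatenation is constant in both factors, and a
constant strand at $x$ in a resolution is not one of the two new strands. By
(\ref{eq:constant}), moving this strand within its fiber changes neither the
defect in (\ref{eq:subadd}) nor the drop of $\ell$ in the resolution. It follows
that equivalent braids occur with the same coefficient in a product or a
differential. Finally, two composable pairs of representatives of the same two
braids can only differ in the strands that are constant in both factors.
\end{proof}

The braids of $Z$ are therefore the basis of a differential category $\CS(Z)$,
whose objects are the finite subsets of $Z$. We denote by $\CS_M(Z)$ the full
subcategory on the subsets of $M\subset Z$.

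\subsection{Ends}
\label{se:ends}

\subsubsection{Bimodules}

An {\em end} of $Z$ is a closed half-line in a line of $X$, contained in the
interior of $X\setminus X_o$. We declare it {\em outgoing} or {\em incoming},
and we choose coordinates so that outgoing ends are unbounded above and incoming
ends are unbounded below.

Fix an outgoing end, an incoming end and a subset $M$ of $Z$, pairwise disjoint.
We put $\CB=\CS_M(Z)$. Choose {\em outputs} $1^+<\cdots<m^+$ in the outgoing end
and {\em inputs} $1^-<\cdots<n^-$ in the incoming end, and put
$$E_{m,n}(T,S)=\Hom_{\CS(Z)}(S\sqcup\{1^-,\ldots,n^-\},\
T\sqcup\{1^+,\ldots,m^+\}).$$
Only the order of these points matters, so we move them freely.

Given braids $\alpha\in E_{m,n}(U,T)$ and $\beta\in E_{m',n'}(T,S)$, place the
inputs of $\alpha$ below those of $\beta$, and do the same for outputs. We put
$$\alpha\ast\beta=(\alpha\boxtimes\id)(\beta\boxtimes\id)\in
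E_{m+m',n+n'}(U,S).$$
The constant strands are added at the outputs of $\beta$ and at the inputs of
$\alpha$, so they cross nothing. For $Z=X$, this means that $\alpha\ast\beta$ is
the concatenation $\alpha\star\beta$ along $T$ if the inequality
$\ell(\alpha\star\beta)\le\ell(\alpha)+\ell(\beta)$ is an equality, and is $0$
otherwise. The product $\ast$ is associative and satisfies the Leibniz rule. In
particular, $E_{m,n}$ is a differential bimodule over $\CB=E_{0,0}$.

We denote by $T_i$ the braid that exchanges the outputs (or the inputs) $i$ and
$i+1$ and is otherwise constant. It has one crossing. We have
$(T_i\alpha)\ast\beta=T_i(\alpha\ast\beta)$ and
$\alpha\ast(T_i\beta)=T_{m+i}(\alpha\ast\beta)$, and similarly for inputs.

\subsubsection{Bases}
\label{se:bases}

We put $R=E_{0,1}$ and $L=E_{1,0}$. Each depends on only one of the ends. Given
an object $T$ and $z\in X$ with $\bar{z}\in T$, we put
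$$r_z=[1^-\to z]\boxtimes\id\in R(T,T\setminus\bar{z})\quad\text{and}\quad
f_z=[z\to 1^+]\boxtimes\id\in L(T\setminus\bar{z},T),$$
whenever these strands exist. The object $T$ will be clear from the context.
Every crossing of $r_z$ or $f_z$ involves the non-constant strand, hence
\begin{equation}
\label{eq:free}
r_z\ast\beta=[1^-\to z]\boxtimes\beta\quad\text{and}\quad
\beta\ast f_z=\beta\boxtimes[z\to(m+1)^+]
\end{equation}
for any composable braid $\beta\in E_{m,n}$ (in the first formula, the inputs of
$\beta$ are renumbered). Forgetting differentials, we obtain
$$R(T,-)=\bigoplus_z r_z\Hom_\CB(-,T\setminus\bar{z})\quad\text{and}\quad
L(-,T)=\bigoplus_z\Hom_\CB(T\setminus\bar{z},-)f_z.$$
We say that $(r_z)$ is a right basis of $R$ and $(f_z)$ is a left basis of $L$.

It follows from (\ref{eq:free}) that $\ast:R^nL^m\to E_{m,n}$ is injective, and
that its image is spanned by the braids with no strand from an input to an
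output. In particular, $R^n=E_{0,n}$ and $L^m=E_{m,0}$. Multiplication by $T_1$
defines endomorphisms $\tau$ of $R^2$ and $L^2$, which make $R$ and $L$ into
$2$-representations.

\begin{lemma}
\label{le:formulas}
\mbox{}
\begin{enumerate}
\item We have $\tau(r_x\otimes r_y)=\delta_{x<y}\,r_y\otimes r_x$ and
$\tau(f_x\otimes f_y)=\delta_{x<y}\,f_y\otimes f_x$.
\item We have $d(r_z)=\sum_x r_x([x\to z]\boxtimes\id)$, where $x$ runs over the
points below $z$ on its line with $\bar{x}\in T\setminus\bar{z}$.
\item Let $\theta$ be a braid with source $T$. Assume it has a representative
$[z\to z']\boxtimes\theta'$ in which no strand $[x\to y]$ on that line satisfies
both $x<z$ and $z'<y$. Then $\theta r_z=r_{z'}\theta'$. Otherwise,
$\theta r_z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two non-constant strands of $r_x\ast r_y$, or of $f_x\ast f_y$, cross if and
only if $x>y$. This gives (1). The crossings of a representative of $r_z$ are
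those of $[1^-\to z]$ with the constant strands below $z$. Resolving one of them
lowers $\ell$ by $1$, which gives (2). The crossing at $x$ is repeated in
$\theta$ exactly when the strand from $x$ ends above $z'$, which gives (3).
\end{proof}

\section{Gluing}
\label{se:gluing}

\subsection{Construction}
\label{se:construction}

We keep the setting of \S\ref{se:ends}. We join the outgoing end to the incoming
end, at infinity, by an interval oriented from the first to the second. This
gives a curve $Z'$ with cover $X'$. The category $\CA=\CS_M(Z')$ contains $\CB$
as a differential subcategory.

We define a differential category $\CT$ with the objects of $\CB$, with
composition $\ast$, and with
$$\Hom_\CT(S,T)=\bigoplus_{n\ge 0}E_{n,n}(T,S)/
(T_i\gamma-\gamma T_i)_{\gamma\in E_{n,n}(T,S),\ 1\le i<n}.$$
The {\em lax cocenter} $\Delta\CB$ is the quotient of the tensor category
$\bigoplus_n(RL)^n$ by the kernel of its functor to $\CT$. This is the category
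$\Delta_E\CB$ of \cite[\S 5.2 and \S 5.5.2]{MaRou}. We view it as the
subcategory of $\CT$ generated by $\CB$ and $RL$.

Let $t=[1^+\to 1^-]\boxtimes\id$, where the first strand runs once through the
new interval. This braid has no crossing, so $d(t)=0$.

\begin{thm}
\label{th:gluing}
There is an isomorphism of differential categories $\Xi:\Delta\CB\iso\CA$ that
is the identity on $\CB$ and satisfies $\Xi(g\ast f)=g\,t\,f$ for $g\in R$ and
$f\in L$. It restricts to a bijection from the non-zero products of braids of
$\CB$ and $RL$ to the braids of $\CA$.
\end{thm}

The last assertion says that $\Xi$ is an isomorphism of differential pointed
categories, in the terminology of \cite{MaRou}. The proof occupies the rest of
\S\ref{se:gluing}.

\subsection{Cuts}

\subsubsection{Definition}

Fix a point $o$ inside the new interval. We choose the coordinate on its
component of $X'$ so that $o$ is the image of $0$ and the orientation at $o$ is
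increasing. The lifts of $o$ are the {\em walls}: they form the set $\{0\}$ for
a line and $\BZ$ for a circle. The walls divide $\BR$ into {\em chambers}, each
of which contains one copy of a line of $X$. Lifts of strands can only pass
through walls upwards.

Let $\theta$ be a braid of $\CA$. A {\em passage} of $\theta$ is a lift
$[x\to y]$ with $x<0<y$ of one of its strands on that component. When a lift $p$
goes through the wall $k$, we record this by the passage $p-k$. Thus passages
correspond to the $n=\mu_o(\theta)$ visits of $\theta$ to $o$. They do not
depend on the representative.

A {\em numbering} is a bijection $\nu$ from the set of passages to
$\{1,\ldots,n\}$. The {\em sorted numbering} $\nu_0$ is the one that increases
with the end point $y$. We define the {\em cut} $\theta_\nu\in E_{n,n}$ by
breaking $\theta$ at each passage $p$: the piece before $p$ stops at the output
$\nu(p)^+$, and the piece after $p$ starts at the input $\nu(p)^-$. The
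representatives of $\theta_\nu$ are the cuts of those of $\theta$. We have
\begin{equation}
\label{eq:conjugate}
T_i\circ\theta_\nu\circ T_i=\theta_{s_i\nu},\quad\text{where }s_i=(i,i+1).
\end{equation}

Conversely, given a braid $\alpha\in E_{n,n}$, join $i^+$ to $i^-$ through the
new interval for every $i$. We say that $\alpha$ is {\em loopless} if this
creates no closed loop. We then obtain a braid $\hat{\alpha}$ of $\CA$, the
{\em closure} of $\alpha$, with a numbering of its passages. Since strands leave
inputs and reach outputs upwards, the joined paths are monotone and the two
constructions are inverse. So, the loopless braids are exactly the cuts.

\begin{example}
Let $Z$ be a line and $M=\{s\}$, and let $\theta$ be the strand that goes twice
around the circle $Z'$. Its sorted cut is
$[s\to 2^+]\boxtimes[2^-\to 1^+]\boxtimes[1^-\to s]$, which has no crossing. The
other cut is $T_1\theta_{\nu_0}T_1$. It has two crossings, and it vanishes in
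$\CT$ because $T_1^2=0$.
\end{example}

\subsubsection{Crossings}

\begin{lemma}
\label{le:count}
Assume $Z=X$. We have $\ell(\theta_\nu)\ge\ell(\theta)$ for every numbering
$\nu$, with equality for $\nu=\nu_0$.
\end{lemma}

\begin{proof}
We need only consider the component of $o$. There, a crossing of $\theta_\nu$ is
a crossing between the pieces of two lifts in a common chamber, up to
translation. So we can compare the two counts for one pair of lifts
$p=[x\to y]$ and $p'=[x'\to y']$ at a time.

If $p$ and $p'$ meet no common chamber, they contribute to neither count.
Otherwise, they meet $r+1$ consecutive common chambers, separated by walls
$k_1<\cdots<k_r$, for some $r\ge 0$. Consider the sequence of non-zero numbers
$$x-x',\quad\nu(p-k_1)-\nu(p'-k_1),\quad\ldots,\quad
\nu(p-k_r)-\nu(p'-k_r),\quad y-y'.$$
In the $j$-th common chamber, the sign of the $j$-th term gives the order in
which the two pieces start, and the sign of the next term gives the order in
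which they end. For the inner terms, this is the definition of the cut. For the
first term, note that at least one of $p$ and $p'$ starts in the first common
chamber. If the other does not, then it comes from a lower chamber and its piece
starts at an input, so it is the lower one in both senses. The last term is
treated in the same way.

The pair therefore contributes to $\ell(\theta_\nu)$ the number of sign changes
of the sequence. It contributes $1$ to $\ell(\theta)$ if the first and last
terms have opposite signs, and $0$ otherwise. This proves the inequality. For
$\nu=\nu_0$, all terms after the first have the sign of $y-y'$, so the two
contributions agree.
\end{proof}

\subsubsection{Sorting}

\begin{lemma}
\label{le:sort}
In $\CT$, a cut $\theta_\nu$ is equal to $0$ or to $\theta_{\nu_0}$.
\end{lemma}

\begin{proof}
Let $p_1,\ldots,p_n$ be the passages, listed by increasing end points. We use
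induction on the number of inversions of the sequence
$\nu(p_1),\ldots,\nu(p_n)$. Assume $\nu\neq\nu_0$ and let $j$ be minimal with
$\nu(p_j)\neq j$. We have $\nu(p_j)=i+1$ for some $i\ge j$, and $\nu(p_k)=i$ for
some $k>j$. We claim that the piece after $p_j$ ends below the piece after
$p_k$.

Assume $p_j$ meets no wall after $0$. Its piece ends at the end point of $p_j$.
The piece after $p_k$ ends at the end point of $p_k$ or at an output, and both
are higher.

Assume now $p_j$ goes through the wall $1$. So does $p_k$, and we have
$p_j-1=p_h$ and $p_k-1=p_{h'}$ with $h<j$ and $h<h'$. The two pieces end at the
outputs numbered $\nu(p_h)$ and $\nu(p_{h'})$. Since $\nu(p_l)=l$ for all
$l\le h$, we have $\nu(p_h)<\nu(p_{h'})$. This proves the claim.

So, the strands of $\theta_\nu$ that start at $i^-$ and $(i+1)^-$ cross. They do
not cross in $\gamma=\theta_\nu\circ T_i$, hence $\theta_\nu=\gamma T_i$. In
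$\CT$, this is equal to $T_i\gamma$, which is $0$ or $\theta_{s_i\nu}$ by
(\ref{eq:conjugate}). The numbering $s_i\nu$ has one inversion less.
\end{proof}

\subsubsection{Gluing map}

\begin{prop}
\label{pr:cuts}
The cuts span a subcategory $\CT^\circ$ of $\CT$. There is an isomorphism of
linear categories $\Xi:\CT^\circ\iso\CA$ with $\Xi(\theta_{\nu_0})=\theta$.
\end{prop}

\begin{proof}
Assume first $Z=X$. Given a braid $\alpha\in E_{n,n}$, we put
$$\Xi(\alpha)=\begin{cases}
\hat{\alpha}&\text{if }\alpha\text{ is loopless and }
\ell(\hat{\alpha})=\ell(\alpha)\\
0&\text{otherwise.}
\end{cases}$$

Let $\gamma\in E_{n,n}$ be a braid. By (\ref{eq:conjugate}), if one of
$T_i\circ\gamma$ and $\gamma\circ T_i$ is loopless, then so is the other and
they have the same closure $\theta$. Lemma \ref{le:count} and (\ref{eq:subadd})
give
$$\ell(\theta)\le\ell(T_i\circ\gamma)\le\ell(\gamma)+1\quad\text{and}\quad
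\ell(\theta)\le\ell(\gamma\circ T_i)\le\ell(\gamma)+1.$$
So $\Xi(T_i\gamma)$ and $\Xi(\gamma T_i)$ are both $\theta$ if
$\ell(\theta)=\ell(\gamma)+1$, and they are both $0$ in all other cases. Hence
$\Xi$ is defined on $\CT$.

When we close $\alpha\star\beta$, a path can go from $\beta$ into $\alpha$ but
cannot come back. So $\alpha\star\beta$ is loopless if and only if $\alpha$ and
$\beta$ are, and its closure is then $\hat{\alpha}\circ\hat{\beta}$. In that
case, we have
$$\ell(\hat{\alpha}\circ\hat{\beta})\le\ell(\alpha\star\beta)\le
\ell(\alpha)+\ell(\beta)\quad\text{and}\quad
\ell(\hat{\alpha}\circ\hat{\beta})\le\ell(\hat{\alpha})+\ell(\hat{\beta})\le
\ell(\alpha)+\ell(\beta).$$
So $\Xi(\alpha\ast\beta)$ and $\Xi(\alpha)\Xi(\beta)$ are both
$\hat{\alpha}\circ\hat{\beta}$ if the outer terms are equal, and they are both
$0$ in all other cases. Hence $\CT^\circ$ is a subcategory and $\Xi$ is
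multiplicative.

For a general $Z$, we apply this map to sums of representatives. Since $\ast$
and the $T_i$'s are computed on representatives, $\CT^\circ$ is still a
subcategory, and we obtain a multiplicative map from $\CT$ to linear
combinations of braids of $X'$. Lemma \ref{le:count}, applied to each
representative, gives $\Xi(\theta_{\nu_0})=\theta$. The sorted cuts span
$\CT^\circ$ by Lemma \ref{le:sort}, and $\Xi$ sends them bijectively to a basis
of $\CA$. The proposition follows.
\end{proof}

\subsection{Generation}

The argument for the next lemma follows \cite[\S 7.4.5]{MaRou}.

\begin{lemma}
\label{le:generation}
Every braid of $\CA$ is a product of braids of $\CA$ with at most one passage.
\end{lemma}

\begin{proof}
Fix a finite subset $N$ of $M$ and consider braids $\theta:S\to T$ with
$S,T\subset N$. The points over $N$ divide $X'$ into arcs. We use induction on
the number of arcs traversed by $\theta$, counted with multiplicity. If it is
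$0$, then $\theta$ is an identity.

Otherwise, let $C\subset S\cap T$ be the set of positions of the constant
strands. We call {\em stops} the points of $X'$ over $N\setminus C$, and their
lifts. Given $s\in S\setminus C$, follow the strand from $s$ until it next
reaches a stop. Let $u_s$ be this initial segment and let
$\phi(s)\in N\setminus C$ be the image of its end point. If there is $s$ with
$\phi(s)\notin S$, we put $J=\{s\}$. If not, $\phi$ maps $S\setminus C$ to
itself, and we take for $J$ one of its cycles.

In both cases, the $u_s$ for $s\in J$ and the constant strands at $S\setminus J$
end at distinct points of $N$. They form a braid $u$, and the remainders of the
strands of $\theta$ form a braid $\theta'$. A representative of $\theta$ is the
concatenation of representatives of $u$ and $\theta'$.

Consider two lifts of strands of this representative that cross in $u$. If
neither is constant in $\theta$, then both start at stops and move in $u$ at
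most to an adjacent stop. To cross, they must exchange two adjacent stops. So,
either one lift is constant in $\theta$, or the two move in opposite directions.
As strands are monotone, they do not cross again in $\theta'$. We deduce that
$\theta=\theta'u$.

A passage of $u$ has to start at the last stop below $0$, so $u$ has at most one
passage. We conclude by applying the induction hypothesis to $\theta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gluing}]
The cuts with $n=0$ are the braids of $\CB$. Those with $n=1$ are the braids of
$E_{1,1}$ without the strand $[1^-\to 1^+]$, that is, the braids of $RL$
(\S\ref{se:bases}). By Proposition \ref{pr:cuts} and Lemma \ref{le:generation},
the non-zero products of these are exactly the sorted cuts. So
$\Delta\CB=\CT^\circ$, and $\Xi$ is an isomorphism of linear categories with the
required property on bases.

Let $g\in R$ and $f\in L$ be composable braids. When $Z=X$, both $\Xi(g\ast f)$
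and $g\,t\,f$ are equal to $g\circ t\circ f$ if that braid has $\ell(g)+\ell(f)$
crossings, and to $0$ otherwise. Summing over representatives gives
$\Xi(g\ast f)=g\,t\,f$ in general. Since $d(t)=0$, the functor $\Xi$ commutes
with $d$ on $RL$. It also does on $\CB$, hence on all of $\Delta\CB$.
\end{proof}

\section{Diagonal action}
\label{se:diagonal}

\subsection{Duality}

\subsubsection{Setting}

We assume now that the outgoing end lies on a line $X_1$ of $X$ and the incoming
end on a different line $X_2$. Their images in $Z$ may meet. We assume also that
$X_1$ has an incoming end, disjoint from $M$ and from the outgoing end, and that
the orientation of $X_1\cap X_o$ is increasing. This is the setting of
\cite[\S 8.3.1]{MaRou}. In $X'$, the two lines are parts of a single line, with
$X_1$ below $X_2$.

We have three $2$-representations on $\CB$ and one on $\CA$:
\begin{itemize}
\item $F_1=L$, from the outgoing end of $X_1$, with left basis $(f_x)$;
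\item $E_1$, from the incoming end of $X_1$, with right basis denoted by
$(e_x)$;
\item $E_2=R$, from the incoming end of $X_2$, with right basis denoted by
$(g_y)$;
\item $R'$, from the incoming end of $X_1$ viewed in $Z'$, with right basis
$(r_z)$ over $\CA$.
\end{itemize}
Given an object $T$, the first two bases are indexed by all the points of $X_1$
over $T$. The index set of $(r_z)$ is the disjoint union of those of $(e_x)$ and
$(g_y)$.

\subsubsection{Adjunction}

Let $a$ be the input of $E_1$ and $b$ the output of $F_1$. Let $\kappa$ be the
linear map that sends a braid $[a\to b]\boxtimes\theta$ to $\theta$, and a braid
without the strand $[a\to b]$ to $0$.

\begin{lemma}
\label{le:duality}
The map $\eps:F_1E_1\to\CB,\ f\otimes e\mapsto\kappa(fe)$ is a closed morphism
of bimodules. It is the counit of an adjunction $(F_1,E_1)$ whose unit $\eta$ is
closed, and we have
\begin{equation}
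\label{eq:unit}
\eps(f_x\otimes e_z)=\delta_{x=z}\,\id,\qquad
\eta(\id_T)=\sum_x e_x\otimes f_x.
\end{equation}
The endomorphisms $\tau$ of $F_1^2$ and $E_1^2$ correspond under this
adjunction.
\end{lemma}

\begin{proof}
We argue on representatives. The strand $[a\to b]$ crosses every other strand on
$X_1$ once, so its removal lowers $\ell$ by a number that is unchanged by the
actions of $\CB$ and by resolution. It follows that $\kappa$ commutes with those
actions, and with the terms of $d$ that do not involve $[a\to b]$. A resolution
that involves this strand destroys it. No resolution creates it, because strands
$[a\to y]$ and $[x\to b]$ never cross. So $\eps$ is a closed morphism of
bimodules.

The first formula of (\ref{eq:unit}) holds by the definition of $\kappa$. It
shows that $\eps$ identifies $F_1$ with the differential bimodule of right
$\CB$-linear maps from $E_1$ to $\CB$, and that the finite bases $(f_x)$ and
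$(e_x)$ are dual. This gives the adjunction and its unit. The basis dual to
$(e_x\otimes e_z)$ is $(f_z\otimes f_x)$, and in these bases the two formulas of
Lemma \ref{le:formulas}(1) are transposes of each other.
\end{proof}

\subsection{Isomorphism theorem}

\subsubsection{Diagonal bimodule}

We recall the construction of \cite[\S 5.4 and \S 8.3]{MaRou}. No strand goes
from $X_2$ to $X_1$, so $\ast:E_2^nF_1^n\to E_{n,n}$ is an isomorphism
(\S\ref{se:bases}) and all braids of $E_{n,n}$ are loopless. We define
\begin{align*}
\lambda&:F_1E_2\xrightarrow{\ast}E_{1,1}\xleftarrow{\sim}E_2F_1,\\
\sigma&=E_1E_2\eps\circ E_1\lambda E_1\circ\eta E_2E_1:E_2E_1\to E_1E_2,\\
\rho&=\eps E_1F_1\circ F_1\tau F_1\circ F_1E_1\eta:F_1E_1\to E_1F_1.
\end{align*}

The category $\Delta_\lambda\CB$ is the quotient of $\bigoplus_nE_2^nF_1^n$ that
identifies the actions of $T_i$ on the two factors. Its composition moves
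$F_1$'s past $E_2$'s by means of $\lambda$. Since $\ast$ is associative, we have
$\Delta_\lambda\CB=\CT=\CT^\circ=\Delta\CB$. We identify this category with
$\CA$ by Theorem \ref{th:gluing}. By (\ref{eq:free}), the multiplication map
$\mult:E_2F_1\CA\to\CA$ is given on a braid $\theta$ of $\CB$ by
\begin{equation}
\label{eq:mult}
\mult(g_y\theta\otimes f_x\otimes\id)=[x\to y]\boxtimes\theta.
\end{equation}

The {\em diagonal $2$-representation} $(E,\tau)$ is specified by the following
data.
\begin{itemize}
\item As a $(\CB,\CA)$-bimodule, $E=E_2\CA\oplus E_1\CA$ is the cone of
$$\pi=E_1\mult\circ\sigma F_1\circ E_2\eta:E_2\CA\to E_1\CA.$$
\item The left action of $E_2F_1$ is given by
$$w=\begin{pmatrix}
E_2\mult\circ\tau F_1\circ E_2\lambda&E_2\eps\\
0&E_1\mult\circ\sigma F_1\circ E_2\rho
\end{pmatrix}:E_2F_1E\to E.$$
\item On $E\otimes_\CA E=(E_2^2\oplus E_2E_1\oplus E_1E_2\oplus E_1^2)\CA$, we
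have
$$\tau=\begin{pmatrix}
\tau&0&0&0\\0&0&\sigma^{-1}&0\\0&0&0&0\\0&0&0&\tau
\end{pmatrix}.$$
\end{itemize}
These data determine the left action of $\CA$, since $\CB$ and $E_2F_1$ generate
it. We need not know in advance that they satisfy the axioms of a
$2$-representation, as this is a consequence of the next theorem.

\begin{thm}
\label{th:action}
The map $\sigma$ is invertible. The right $\CA$-linear map $\varphi:E\to R'$
given by $g_y\mapsto r_y$ and $e_x\mapsto r_x$ is an isomorphism of differential
$(\CA,\CA)$-bimodules, and $\varphi\otimes\varphi$ commutes with $\tau$. So,
$\Xi$ is an isomorphism of $2$-representations.
\end{thm}

\subsubsection{Commutation maps}

\begin{lemma}
\label{le:commutation}
Given $x,z\in X_1$ and $y\in X_2$, we have
\begin{gather*}
\lambda(f_x\otimes g_y)=\delta_{\bar{x}\neq\bar{y}}\,g_y\otimes f_x,\qquad
\sigma(g_y\otimes e_z)=e_z\otimes g_y,\\
\rho(f_x\otimes e_z)=\delta_{\bar{x}\neq\bar{z}}\,\delta_{z<x}\,e_z\otimes f_x.
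\end{gather*}
\end{lemma}

\begin{proof}
If $\bar{x}=\bar{y}$, then $f_x$ and $g_y$ have no composable representatives.
Otherwise, $f_x\ast g_y$ and $g_y\ast f_x$ are both
$[x\to 1^+]\boxtimes[1^-\to y]\boxtimes\id$, since the two strands lie on
different lines. This gives $\lambda$. Using (\ref{eq:unit}) and Lemma
\ref{le:formulas}(1), we obtain
\begin{align*}
\sigma(g_y\otimes e_z)&=\sum_{\bar{v}\neq\bar{y}}
e_v\otimes g_y\,\eps(f_v\otimes e_z),\\
\rho(f_x\otimes e_z)&=\sum_{\bar{v}\neq\bar{z},\ z<v}
\eps(f_x\otimes e_v)\,e_z\otimes f_v.
\end{align*}
Only $v=z$ contributes to the first sum, and only $v=x$ can contribute to the
second.
\end{proof}

\subsubsection{Comparison of the actions}

\begin{proof}[Proof of Theorem \ref{th:action}]
The maps $\sigma$ and $\varphi$ are invertible because they are bijective on
right bases. Lemma \ref{le:formulas}(3) shows that $\varphi$ commutes with the
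left action of $\CB$, since a braid of $\CB$ has no strand from $X_1$ to $X_2$.
It remains to compare $d$, $\tau$ and the action of $E_2F_1$, and it is enough
to do so on right bases.

\smallskip
$\bullet\ $ By Lemma \ref{le:commutation} and (\ref{eq:mult}), we have
$\pi(g_y)=\sum_x e_x([x\to y]\boxtimes\id)$, where $x$ runs over the points of
$X_1$ over $T\setminus\bar{y}$. This gives the terms with $x\in X_1$ in the
formula for $d(r_y)$ of Lemma \ref{le:formulas}(2). The terms with $x\in X_2$
come from $d(g_y)$. For $z\in X_1$, the formulas for $d(e_z)$ and $d(r_z)$ are
the same. So $\varphi$ commutes with differentials.

\smallskip
$\bullet\ $ The diagonal $\tau$ sends $e_x\otimes g_y$ to $g_y\otimes e_x$ and
$g_y\otimes e_x$ to $0$. It is given by Lemma \ref{le:formulas}(1) on $E_1^2$
and $E_2^2$. As $X_1$ lies below $X_2$, all four cases agree with
$\tau(r_z\otimes r_v)=\delta_{z<v}\,r_v\otimes r_z$.

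\smallskip
$\bullet\ $ The bimodule $E_2F_1$ is spanned by the elements
$g_y\theta\otimes f_x$, with $\theta$ a braid of $\CB$. Such an element acts on
$R'$ by $\Theta=[x\to y]\boxtimes\theta$. We compute $\Theta r_z$ by Lemma
\ref{le:formulas}(3) and we compare it with $w$.

Assume $z=x$. We have $\Theta r_x=r_y\theta$. The entry $E_2\eps$ of $w$ gives
$g_y\theta$, while $\rho(f_x\otimes e_x)=0$. For $z\neq x$, the entry $E_2\eps$
gives $0$.

Assume $z\neq x$ and $\bar{z}=\bar{x}$. We have $\Theta r_z=0$, and $\lambda$
and $\rho$ vanish as well.

Assume finally $\bar{z}\neq\bar{x}$. If $\theta r_z=0$, then both actions give
$0$. Otherwise, write $\theta r_z=r_{z'}\theta'$. We have
$\Theta r_z=\delta\,r_{z'}([x\to y]\boxtimes\theta')$, where $\delta=0$ if $x<z$
and $z'<y$, and $\delta=1$ otherwise. So $\delta=\delta_{y<z'}$ when $z\in X_2$
and $\delta=\delta_{z<x}$ when $z\in X_1$. In these two cases, the diagonal
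entries of $w$ begin with
\begin{align*}
g_y\theta\otimes f_x\otimes g_z&\overset{\lambda}{\longmapsto}
g_y\otimes g_{z'}\theta'\otimes f_x\overset{\tau}{\longmapsto}
\delta_{y<z'}\,g_{z'}\otimes g_y\theta'\otimes f_x,\\
g_y\theta\otimes f_x\otimes e_z&\overset{\rho}{\longmapsto}
\delta_{z<x}\,g_y\otimes e_{z'}\theta'\otimes f_x\overset{\sigma}{\longmapsto}
\delta_{z<x}\,e_{z'}\otimes g_y\theta'\otimes f_x.
\end{align*}
Applying (\ref{eq:mult}) and then $\varphi$, we obtain $\Theta r_z$.
\end{proof}

\begin{rem}
\label{re:tensor}
Let $Z$ be an oriented curve and $M$ its set of singular points. Forgetting the
orientation on half-lines that avoid $M$ does not change $\CS_M(Z)$, which is
the algebra $A(Z)$ of \cite[\S 1.5]{MaRou}. So the two theorems apply to these
algebras.

Assume in addition that $Z=Z_1\sqcup Z_2$, with $X_i$ lying over $Z_i$. Then
$\CB=A(Z_1)\otimes A(Z_2)$, and $\lambda$ and $\sigma$ exchange the two factors.
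The algebra $\Delta_\lambda\CB$ with its diagonal action is the tensor product
of $2$-representations described in \cite[\S 5.3.4]{MaRou}. For curves that come
from arc decompositions, we obtain \cite[Theorem 1.4.1]{MaRou}.
\end{rem}

\section{Comparison of definitions}
\label{se:comparison}

In \cite[\S 7]{MaRou}, the strands of $Z$ are the homotopy classes of oriented
paths that lift to $X$. A non-constant class has a unique reduced path, hence a
unique lift to $X$, and the concatenation of two such classes is a strand
exactly when their lifts can be concatenated. So the braids are the same as
ours. We check that the products and differentials also agree. We can assume $Z$
is connected.

\subsection{Product}

Given $x\in X$ and a $1$-chain $c$ of $X$, let $v_x(c)$ be a formal generator
$\epsilon_x$ times the sum of the multiplicities of $c$ on the two sides of $x$.
These are measured in a fixed direction at $x$, which is the given one if
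$x\in X_o$. The grading group of \cite[\S 7.3.3]{MaRou} consists of triples
$(j,l,c)$, with $j\in\frac12\BZ$ and $l\in\bigoplus_x\BZ\epsilon_x$. Its product
is
$$(j,l,c)(j',l',c')=(j+j',l+l'+\langle c,c'\rangle,c+c'),\quad\text{where }
\langle c,[x\to y]\rangle=v_y(c)-v_x(c),$$
and $\epsilon_x$ is identified with $-\frac12$ when $\bar{x}$ is singular.

The degree of a braid $\theta$ is $(-i(\theta),-\sum_xv_x(c),-c)$. Here, $c$ is
the sum of the strands and $x$ runs over the union of the sources of the
representatives. The integer $i(\theta)$ is the sum, over pairs of strands, of
the minimal number of intersections of their graphs in $[0,1]\times Z$. The
product of \cite[\S 7.4.4]{MaRou} keeps a concatenation when its degree is the
product of the degrees.

On $X$, the minimal number of intersections is the number of crossings: the
intermediate value theorem gives the lower bound, and affine paths attain it. On
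$Z$, an intersection between different branches can be removed by
reparametrization, unless one of the strands is constant.

Fix a representative $\beta:S\to T$ of $\theta$. A point $x\notin S$ in the
fiber of a constant strand contributes $\mu_x(\beta)$ to
$i(\theta)-\ell(\beta)$, and it contributes
$2\mu_x(\beta)\epsilon_x=-\mu_x(\beta)$ to $\sum_xv_x(c)$. These cancel, so
$$\deg(\theta)=\Bigl(-\ell(\beta),-\sum_{x\in S}v_x(c),-c\Bigr).$$
Consider $\theta'$ with a representative $\beta':T\to U$ and with chain $c'$. We
have $\langle c',c\rangle=\sum_{x\in T}v_x(c')-\sum_{x\in S}v_x(c')$. It follows
that $\deg(\theta')\deg(\theta)$ and $\deg(\theta'\circ\theta)$ differ by the
integer $\ell(\beta')+\ell(\beta)-\ell(\beta'\circ\beta)$. So the two products
agree.

\subsection{Differential}

Consider a crossing of $p=[x\to y]$ and $p'=[x'\to y']$ in a representative of
$\theta$, with $x<x'$. Let $h$ be the number of lifts $[x''\to y'']$ with
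$x<x''<x'$ and $y>y''>y'$. Such a lift cannot be constant at an oriented point,
so $h$ is the same for all representatives with this crossing. We put
$j=\lfloor x'-x\rfloor$ and $k=\lfloor y-y'\rfloor$ on a circle, and $j=k=0$ on
a line. The differential of \cite[\S 7.4.2 and \S 7.4.7]{MaRou} is the sum of
the resolutions of the crossings with $\min(j,k)=0$ and $h=0$.

The two strands cross each other $j+k+1$ times before the resolution and $|j-k|$
times after it. A lift of any other strand loses two crossings with $\{p,p'\}$
if it is counted by $h$, and keeps the same number otherwise. So the resolution
lowers $\ell$ by $1+2\min(j,k)+2h$, and the two differentials agree.

\end{document}
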